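\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bm}{\bar m}

\begin{document}
\title{Rigorous Limits on Sparticle Masses from $g_\mu-2$ in SUGRA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inequality is proved which bounds the complete one loop chargino and neutralino contribution to $g_\mu-2$ in terms of the physical spectrum. It holds for arbitrary CP phases and to all orders in the mixings, and each of its three leading terms is optimal. With universal slepton soft terms and $\tan\beta\le 50$, a contribution of $10^{-9}$ requires a chargino or a slepton below 1 TeV, whatever the gaugino masses, $\mu$ and the trilinear coupling. Consequences for the hyperbolic branch and the muon electric dipole moment are also given.
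\end{abstract}

\section{Introduction}

Supergravity unified (SUGRA) models \cite{msugra} generate the soft breaking of supersymmetry but do not fix its scale. One of the few handles on that scale which makes no appeal to naturalness is $a_\mu=(g_\mu-2)/2$. The supersymmetric correction to $a_\mu$ was computed soon after these models appeared \cite{yuan} and was later found to grow with $\tan\beta$ \cite{tanb}. In his review of the subject Nath \cite{nath} argued that a correction of order $10^{-9}$ puts upper limits on sparticle masses, and that it would exclude much of the hyperbolic branch of radiative breaking. Today the final Fermilab measurement \cite{fnal} and the lattice based prediction \cite{wp} differ by $38(63)\times10^{-11}$. Thus there is no established anomaly, and $10^{-9}$ marks the upper end of the $1\sigma$ range.

The existing mass limits are of two kinds. Those of the first kind include all the one loop diagrams and come from numerical searches over a bounded region of parameters \cite{early,mw,bkl,badziak} (for the present status see Ref.~\cite{athron}). Thus Martin and Wells \cite{mw} take $|\mu|$ up to 1--2 TeV, Byrne, Kolda and Lennon \cite{bkl} take all masses up to 2 TeV, and Badziak et al.\ \cite{badziak} take $|\mu|$ up to 3 TeV. The maximum found in this way increases with the range allowed for $\mu$ \cite{mw,badziak}. Limits of the second kind treat one class of diagrams at a time. They include the analytic estimates of Ref.~\cite{bkl} and the vacuum stability limits on the bino--smuon loop \cite{endo,cms}. The ranges of the mass insertion loop functions are noted in Ref.~\cite{bach}. We know of no proof of a limit on the full amplitude, over the unbounded parameter space, with optimal constants.

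In this paper we give such a proof. Its main consequence is the following. Let the slepton soft terms be generation independent, and let no chargino or slepton be lighter than $M$. Then
\begin{equation}
|a_\mu^{SUSY}|\le 10^{-9}\left[0.71\,\frac{\tan\beta}{50}\Big(\frac{\rm TeV}{M}\Big)^2+0.40\,\frac{\rm TeV}{M}\right]+\text{remainder},
\label{intro}
\end{equation}
where the remainder is bounded explicitly. The second term cannot be reduced by more than $0.5\%$. Hence the largest possible contribution decouples as $1/M$, and it exceeds what the search of Ref.~\cite{bkl} allows at small $\tan\beta$.

Two of our ingredients are taken from earlier work. The use of the stau spectrum to restrict smuon mixing is from Refs.~\cite{mw,bkl}, and the writing of amplitudes as functions of mass matrices is from Ref.~\cite{fet}. What we add is the solution of the extremal problems for the loop integrals, and an estimate of the mixing corrections that is uniform in the parameters.

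The paper is organized as follows. In Sec.~2 we state the basic inequality. It is proved in Secs.~3 and 4, which treat the loop integrals and the gaugino--higgsino mixing. In Sec.~5 we derive the limit on the lightest chargino or slepton and show how nearly it is attained. Sec.~6 deals with the hyperbolic branch and the smuon mass, and Sec.~7 with CP phases. Sec.~8 contains the conclusions.

\section{$g_\mu-2$ and the Sparticle Spectrum}

We use the conventions of Ref.~\cite{mw} and assume that slepton generations do not mix. Let $v_u=v\sin\beta$ and $v_d=v\cos\beta$ with $\tan\beta\ge1$. Let $g_Z^2=g_1^2+g_2^2$, $M_W^2=g_2^2v^2/2$, $M_Z^2=g_Z^2v^2/2$, and let $y$ be the muon Yukawa coupling. The chargino mass matrix and the smuon mass squared matrix are
\begin{equation}
\cM_\pm=\begin{pmatrix}M_2&g_2v_u\\ g_2v_d&\mu\end{pmatrix},\qquad
\cS=\begin{pmatrix}L&\Delta\\ \Delta^*&R\end{pmatrix},\qquad
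\Delta=y(v_dA_\mu^*-v_u\mu).
\end{equation}
The chargino masses are $m_1\le m_2$, and the eigenvalues of $\cS$ are $0<s_1\le s_2$. The squared muon sneutrino mass $s>0$ obeys $0\le L-s\le M_W^2$. Squared lepton masses on the diagonal are omitted, as in Ref.~\cite{mw}. The neutralino matrix $\cM_0$ has gaugino block ${\rm diag}(M_1,M_2)$ and higgsino entries $(\cM_0)_{34}=(\cM_0)_{43}=-\mu$. Its gaugino--higgsino block is $M_Z\zeta\eta^T$, with $\zeta=(-s_W,c_W)$ and $\eta=(\cos\beta,-\sin\beta)$. The parameters $M_1,M_2,\mu,A_\mu$ are arbitrary complex numbers. The matrices $U^*\cM_\pm V^\dagger$, $N^*\cM_0N^\dagger$ and $X\cS X^\dagger$ are diagonal and non-negative.

The one loop result \cite{mw} is $a_\mu^{SUSY}=m_\mu({\rm Re}\,\cA+\cB)/16\pi^2$, with
\begin{align}
\cA&=\sum_k m_k\,c^L_kc^R_k\,J_C(m_k^2,s)+\sum_{i,j}m_{\chi^0_i}\,n^L_{ij}n^R_{ij}\,J_N(m_{\chi^0_i}^2,s_j),\label{amp}\\
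\cB&=\frac{m_\mu}{12}\Big[\sum_k\frac{|c_k^L|^2+|c_k^R|^2}{s}F_1^C-\sum_{i,j}\frac{|n^L_{ij}|^2+|n^R_{ij}|^2}{s_j}F_1^N\Big].
\end{align}
The couplings are $c^L_k=-g_2V_{k1}$, $c^R_k=yU_{k2}$ and
\[
n^L_{ij}=\tfrac1{\sqrt2}(g_2N_{i2}+g_1N_{i1})X^*_{j1}-yN_{i3}X^*_{j2},\qquad
n^R_{ij}=\sqrt2g_1N_{i1}X_{j2}+yN_{i3}X_{j1}.
\]
Of the loop functions in $\cB$ we need only $0\le F_1^C\le4$ and $0\le F_1^N\le2$. Those in $\cA$ are $J_C=2F_2^C/3s$ and $J_N=F_2^N/3s$, that is,
\begin{equation}
J_C(p,s)=\int_0^1\frac{2z^2\,dz}{zp+(1-z)s},\qquad
J_N(p,s)=\int_0^1\frac{2z(1-z)\,dz}{zp+(1-z)s}.
\label{J}
\end{equation}
We shall bound the quantity
\[
\cD=\frac{m_\mu}{16\pi^2}\,(|\cA|+|\cB|)\ \ge\ |a_\mu^{SUSY}|.
\]

The result involves two elementary functions,
\begin{align}
w(x)&=\frac{4x^3+11x^2-16x+1-2x(7x+2)\ln x}{2(x-1)^4},\qquad w(1)=\frac5{12},\\
h(x)&=\frac{1+4x-5x^2+2x(2+x)\ln x}{(1-x)^4},
\end{align}
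and two constants,
\begin{equation}
\kappa_1=\max_{x>0}\sqrt x\,h(x)\in(0.2022,\,0.2025),\qquad
\kappa_2=\max_{x>0}x\,h(x)\in(0.181,\,0.183).
\label{kappa}
\end{equation}
The maxima lie at $x_1\simeq0.27$ and $x_2\simeq2.4$. We also define
\[
\sigma=\min(s,s_1),\qquad \epsilon=\frac{|\Delta|}{\sqrt{LR}},\qquad \bm^2=m_1^2-M_W^2-g_2^2v_d^2 .
\]
Our basic result is the following.

\medskip\noindent
{\it Suppose that $\bm^2>0$ and $\epsilon^2\le1/2$, and let $f$ be any number with $0<f\le\min(m_1m_2,\,3s/2)$. Then}
\begin{equation}
\frac{16\pi^2}{m_\mu}\cD\le
yv_u\,g_2^2\,\frac{w(s/f)}{f}
+yv_u\,\frac{\kappa_2g_1^2}{1-\epsilon^2}\max\Big(\frac1{2L},\frac1R\Big)
+\frac{\kappa_1g_1^2|\Delta|}{(s_1s_2)^{3/4}}+E,
\label{main}
\end{equation}
{\it where}
\begin{align}
E&=\cR+\frac{\kappa_2g_2^2\,yv_uM_W^2}{\sigma^2}+\frac{(g_2^2+y^2)m_\mu}{3\sigma},\label{E}\\
\cR&=g_Z^2\,y\Big(v_d+\frac{3vM_Z^2}{2\sigma}\Big)J_C(\bm^2,\sigma)
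+\frac{2\pi(g_1^2M_W^2+y^2M_Z^2)}{(\bm+\sqrt\sigma)^2}\,\frac{|\Delta|}{(s_1s_2)^{3/4}}.\label{R}
\end{align}

The bino mass does not appear, and no mass is bounded from above. Each term of $E$ carries a factor $\cot\beta$ or $M_Z^2/\sigma$, and $\sigma J_C(\bm^2,\sigma)$ grows only logarithmically for light charginos. The proof treats $y$ as a free parameter, so one may also insert the $\tan\beta$ resummed coupling \cite{resum}.

For numerical statements we use the tree relation $yv_d=m_\mu$ with $g_1^2=0.128$, $g_2^2=0.425$ and $v=174$ GeV. All numbers below follow by evaluating the stated formulas at the stated points.

\section{Loop Integrals}

Integrals over $t$ run from $0$ to $\infty$. Eq.~(\ref{J}) is equivalent to
\begin{equation}
J_{C,N}(p,s)=\int\frac{\omega_{C,N}(t,s)}{t+p}\,dt,\qquad
\omega_C=\frac{2s^2}{(t+s)^3},\qquad \omega_N=\frac{2ts}{(t+s)^3}.
\label{rep}
\end{equation}
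The integrals of $\omega_C$ and $\omega_N$ from $0$ to $T$ are $T(T+2s)/(T+s)^2$ and $T^2/(T+s)^2$. The first is the larger, so $J_N\le J_C$. For two masses $a,b$ we put
\begin{equation}
k_{ab}(t)=\frac{ab}{(t+a^2)(t+b^2)}=\frac{ab}{(t+ab)^2+(a-b)^2t}\le\frac{ab}{(t+ab)^2}.
\label{k}
\end{equation}

We begin with the sum of the charged and neutral wino loops,
\[
W(a,b;s)=\int k_{ab}\,\omega\,dt,\qquad \omega=\omega_C-\tfrac12\omega_N=\frac{s(2s-t)}{(t+s)^3}.
\]
For equal masses Eq.~(\ref{J}) gives $W(\sqrt f,\sqrt f;s)=w(s/f)/f$, where
\begin{equation}
w(x)=\int_0^1\frac{z^2(3z-1)}{D^2}\,dz,\qquad D=z+(1-z)x.
\label{wz}
\end{equation}
We claim that
\begin{equation}
W(a,b;s)\le \frac{w(s/f)}f\qquad\text{for }\ 0<f\le\min(ab,\,3s/2).
\label{W}
\end{equation}
Since $\omega$ changes sign, this does not follow from Eq.~(\ref{k}), and we argue in two steps.

First, $W$ decreases when both masses are scaled up. Indeed $W(\sqrt\lambda a,\sqrt\lambda b;s)=\int k_{ab}(t)\,\omega(\lambda t)\,dt$, whose derivative at $\lambda=1$ is $\int k_{ab}\,t\omega'\,dt$. This is negative by partial integration, because $k_{ab}$ is decreasing and
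\[
\int_0^Tt\,\omega'\,dt=-\frac{T^2(T+7s)}{2(T+s)^3}<0 .
\]
We may therefore scale the masses down until $ab=f$.

Second, for $ab=f$ and $\delta=(a-b)^2$, the measure
\[
d\lambda(t)=\Big[\frac f{(t+f)^2}-k_{ab}\Big]dt=\frac{f\delta\,t\,dt}{(t+f)^2\,[(t+f)^2+\delta t]}
\]
is non-negative and invariant under $t\to f^2/t$. Thus
\[
\frac{w(s/f)}f-W=\int_0^f\big[\omega(t)+\omega(f^2/t)\big]\,d\lambda(t).
\]
The function $\omega$ decreases until $t=7s/2$, where it takes its minimum $-4/(243s)$. For $t\le f\le3s/2$ it is at least $4/(125s)$. The bracket is therefore positive, which proves Eq.~(\ref{W}).

We need two more properties of $w$. From $\omega\le2/s$ and $\int f(t+f)^{-2}dt=1$ we have
\begin{equation}
w(x)\le2/x,
\label{w2}
\end{equation}
and $xw(x)\to2$ for large $x$. Further, $w$ is positive, decreasing and convex for $x\ge2/3$. To see this, note that $(-1)^jw^{(j)}$ is a positive multiple of $\int_0^1 z^2(1-z)^j(3z-1)D^{-j-2}dz$. Let $D_*$ be the maximum of $D$ on $z\ge1/3$. Then $D\ge2D_*/3$ on $z\le1/3$. For $j=0,1,2$ the region $z>1/3$ thus contributes at least $D_*^{-j-2}/60$. The region $z<1/3$ contributes at most $(3/2)^4D_*^{-j-2}/324=D_*^{-j-2}/64$ in modulus.

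Next we consider the neutral gaugino--higgsino loop by itself,
\[
\nu_{ab}(s)=\int k_{ab}\,\omega_N(t,s)\,dt=\int_0^1\frac{2ab\,z^2(1-z)\,dz}{[za^2+(1-z)s]\,[zb^2+(1-z)s]}.
\]
The last form shows that $\nu_{ab}$ is convex in $s$ and that $s^2\nu_{ab}$ is increasing. Since $h(x)=\int\omega_N(t,x)(t+1)^{-2}dt$, Eq.~(\ref{k}) gives
\begin{equation}
0\le\nu_{ab}(s)\le\frac{h(s/ab)}{ab}\le\frac{\kappa_2}{s}.
\label{nu}
\end{equation}

For the loop with smuon mixing, let $\gamma=\sqrt{s_1s_2}$. The function $J_N$ is symmetric in its arguments, and $(t+s_1)(t+s_2)\ge(t+\gamma)^2$. Hence for any mass $a$
\begin{equation}
0\le a\,\frac{J_N(a^2,s_1)-J_N(a^2,s_2)}{s_2-s_1}
=\int\frac{a\,\omega_N(t,a^2)\,dt}{(t+s_1)(t+s_2)}
\le\frac{a\,h(a^2/\gamma)}{\gamma^2}\le\frac{\kappa_1}{\gamma^{3/2}}.
\label{LR}
\end{equation}

It remains to justify the ranges in Eq.~(\ref{kappa}). We have
\[
h(e^\xi)=\int_{-\infty}^\infty2e^{2\theta}(1+e^\theta)^{-3}(1+e^{\xi+\theta})^{-2}d\theta .
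\]
The integrand is log-concave in $(\xi,\theta)$, and marginals of log-concave functions are log-concave \cite{prekopa}. So $\sqrt x\,h$ and $xh$ are log-concave in $\ln x$. Suppose such a function takes values $h_-,h_0,h_+$ at three points in geometric progression, with $h_0$ the largest. Its maximum then lies between $h_0$ and $h_0^2/\min(h_-,h_+)$. At $x=0.25,\ 0.27,\ 0.2916$ one finds $\sqrt x\,h=0.20214,\ 0.20222,\ 0.20205$. At $x=2,\ 2.4,\ 2.88$ one finds $xh=0.18071,\ 0.18111,\ 0.18011$. These values give Eq.~(\ref{kappa}).

\section{Gaugino--Higgsino Mixing}

We now return to the exact amplitude. Define the matrices
\[
Q=\cM_\pm(t+\cM_\pm^\dagger\cM_\pm)^{-1},\qquad P=\cM_0(t+\cM_0^\dagger\cM_0)^{-1},\qquad \Omega=\omega_N(t,\cS).
\]
In terms of eigenstates, $P_{\alpha\beta}=\sum_iN_{i\alpha}N_{i\beta}\,m_{\chi_i^0}/(t+m_{\chi_i^0}^2)$ and $\Omega_{\alpha\beta}=\sum_jX^*_{j\alpha}X_{j\beta}\,\omega_N(t,s_j)$, and similarly for $Q$. Write
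\[
Q_{21}=-g_2q_C,\qquad P_{13}=g_1\hat q_1/\sqrt2,\qquad P_{23}=-g_2\hat q_2/\sqrt2 .
\]
Eqs.~(\ref{amp}) and (\ref{rep}) then give, without approximation,
\begin{align}
\cA=\int dt\,\Big\{&yg_2^2\big[q_C\,\omega_C(t,s)-\tfrac12\hat q_2\Omega_{11}\big]+yg_1^2\,\hat q_1\big[\tfrac12\Omega_{11}-\Omega_{22}\big]\nonumber\\
&+g_1^2P_{11}\Omega_{12}+g_1g_2P_{12}\Omega_{12}-y^2P_{33}\Omega_{21}\Big\}.
\label{exact}
\end{align}
Inverting the $2\times2$ chargino matrix one finds
\begin{equation}
q_C=\frac{v_u\det\cM_\pm-v_dt}{(t+m_1^2)(t+m_2^2)},\qquad|\det\cM_\pm|=m_1m_2 .
\end{equation}

No row or column of $\cM_\pm$ has norm below $m_1$. Therefore
\[
|M_2|^2,\ |\mu|^2\ \ge\ \bm^2+M_W^2 .
\]
For $\cM=\cM_0$ or $\cM_\pm$, consider the hermitian matrix
\[
H=\begin{pmatrix}0&\cM\\ \cM^\dagger&0\end{pmatrix}=H_0+Y,
\]
where $Y$ contains the gaugino--higgsino entries. The upper right block of $G=(H-i\sqrt t)^{-1}$ is $P$ or $Q$, and $\|G\|\le t^{-1/2}$ whatever the masses. The resolvent $G_0$ of $H_0$ preserves the bino, wino and higgsino subspaces. On them it has norms $(t+|M_1|^2)^{-1/2}$, $(t+|M_2|^2)^{-1/2}$ and $(t+|\mu|^2)^{-1/2}$. For neutralinos $\|Y\|=M_Z$, and the restriction of $Y$ to gaugino $\alpha$ has norm $M_Z|\zeta_\alpha|=g_\alpha v/\sqrt2$. For charginos $\|Y\|\le g_2v$.

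In place of a series in $Y$ we use the finite identities
\begin{align}
G&=G_0-G_0YG_0+G_0YGYG_0,\label{id1}\\
G&=G_0-G_0YG_0+G_0YG_0YG,\label{id2}\\
G&=G_0-G_0YG_0+G_0YG_0YG_0-G_0YG_0YGYG_0,\label{id3}
\end{align}
which require no convergence condition.

Between a gaugino and a higgsino only the second and fourth terms of Eq.~(\ref{id3}) survive. The second term contributes $q_1$ to $\hat q_1$, and $q_2$ to both $\hat q_2$ and $q_C$, where
\[
q_\alpha=\frac{v_uM_\alpha\mu-v_dt}{(t+|M_\alpha|^2)(t+|\mu|^2)} .
\]
Taking norms in the fourth term gives
\begin{equation}
|\hat q_\alpha-q_\alpha|\le\frac{vM_Z^2}{t(t+\bm^2)},\qquad |q_C-q_2|\le\frac{2vM_W^2}{t(t+\bm^2)}.
\label{dq}
\end{equation}
The first two terms of Eq.~(\ref{id1}) do not contribute to $P_{33}$. For the wino--bino block of $G$, Eq.~(\ref{id2}) gives
\[
\|G_{WB}\|\le\frac{c_WM_Z^2\,\big(s_Wt^{-1/2}+c_W\|G_{WB}\|\big)}{t+\bm^2+M_W^2},
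\]
which can be solved for $\|G_{WB}\|$. We obtain
\begin{equation}
|P_{33}|\le\frac{M_Z^2}{\sqrt t\,(t+\bm^2)},\qquad |P_{12}|\le\frac{s_Wc_WM_Z^2}{\sqrt t\,(t+\bm^2)}.
\label{dP}
\end{equation}

In Eq.~(\ref{exact}) we now make three changes. We replace $\hat q_2$ by $q_C$ and $\hat q_1$ by $q_1$, we drop the terms in $v_dt$, and we drop the last two terms. The cost of each is as follows.

(i) Since $\omega_N/t=\omega_C/s$, we have $\int\Omega_{\alpha\alpha}\,t^{-1}(t+\bm^2)^{-1}dt\le J_C(\bm^2,\sigma)/\sigma$. By Eq.~(\ref{dq}) the replacements cost at most $\frac32g_Z^2\,yvM_Z^2\,J_C(\bm^2,\sigma)/\sigma$.

(ii) The coefficients of $-v_d$ in $q_C$ and $q_1$ lie between $0$ and $(t+\bm^2)^{-1}$. Each bracket in Eq.~(\ref{exact}) then gives a difference of two positive integrals, neither of which exceeds $J_C(\bm^2,\sigma)$. The cost is at most $g_Z^2\,yv_d\,J_C(\bm^2,\sigma)$.

(iii) The entry $\Omega_{12}$ is $\Delta$ times the divided difference of $\omega_N$ at $s_1,s_2$. With $z_j=t/(t+s_j)$, so that $0\le z_2\le z_1\le 1$,
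\[
|\Omega_{12}|=\frac{2|\Delta|\,|z_1+z_2-z_1^2-z_1z_2-z_2^2|}{(t+s_1)(t+s_2)}\le\frac{4t\,|\Delta|}{(t+\sigma)(t+\gamma)^2}.
\]
Using $(t+\bm^2)(t+\sigma)\ge t(\bm+\sqrt\sigma)^2$ we get
\[
\int\frac{|\Omega_{12}|\,dt}{\sqrt t\,(t+\bm^2)}\le\frac{2\pi|\Delta|}{(\bm+\sqrt\sigma)^2\gamma^{3/2}} .
\]
With Eq.~(\ref{dP}) and $g_1g_2s_Wc_WM_Z^2=g_1^2M_W^2$, this gives the last term of Eq.~(\ref{R}).

The three costs add up to $\cR$. With $\phi=\arg\det\cM_\pm$ and $\phi_1=\arg(M_1\mu)$ we have shown that
\begin{equation}
\big|\cA-yv_ug_2^2e^{i\phi}I_W-yv_ug_1^2e^{i\phi_1}I_H-g_1^2I_B\big|\le\cR,
\label{split}
\end{equation}
where
\[
I_W=\int k_{m_1m_2}\big(\omega_C-\tfrac12\Omega_{11}\big)dt,\quad
I_H=\int k_{|M_1||\mu|}\big(\tfrac12\Omega_{11}-\Omega_{22}\big)dt,\quad
I_B=\int P_{11}\Omega_{12}\,dt .
\]
We bound these integrals in turn.

Let $\nu=\nu_{m_1m_2}$ and $\bar\nu=\sum_j|X_{j1}|^2\nu(s_j)$, so that
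\[
I_W=W(m_1,m_2;s)+\tfrac12\big[\nu(s)-\bar\nu\big].
\]
Since $\sum_j|X_{j1}|^2s_j=L$, convexity gives $\bar\nu\ge\nu(L)\ge\nu(s)s^2/L^2\ge\nu(s)(1-2M_W^2/s)$. By Eqs.~(\ref{W}) and (\ref{nu}),
\begin{equation}
I_W\le \frac{w(s/f)}f+\frac{\kappa_2M_W^2}{s^2}.
\label{IW}
\end{equation}
In the other direction, $(\cS^{-1})_{11}=1/[L(1-\epsilon^2)]\le2/s$ gives $I_W\ge-\bar\nu/2\ge-\kappa_2/s$. Now $w(s/f)/f$ decreases with $f$, so it is at least $2w(2/3)/3s\ge5/18s>\kappa_2/s$. Thus Eq.~(\ref{IW}) also bounds $|I_W|$.

The integral $I_H$ is a difference of two positive terms. By Eq.~(\ref{nu}) they are at most $\kappa_2(\cS^{-1})_{11}/2$ and $\kappa_2(\cS^{-1})_{22}$. This gives the second term of Eq.~(\ref{main}).

In $I_B$ we expand $P_{11}$ in eigenstates and apply Eq.~(\ref{LR}) to each. Since $\sum_i|N_{i1}|^2=1$, we get $|I_B|\le\kappa_1|\Delta|/\gamma^{3/2}$, the third term.

Finally, the two sums in $\cB$ enter with opposite signs. By unitarity of the mixing matrices they contribute at most $m_\mu(g_2^2+y^2)/3\sigma$ and $m_\mu(5g_1^2+g_2^2+4y^2)/12\sigma$. The first is the larger since $5g_1^2<3g_2^2$. This completes the proof of Eq.~(\ref{main}).

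None of the three leading terms can be multiplied by a constant less than one. To see this, take $\tan\beta$ large and all masses large compared with $M_Z$, and apply Eq.~(\ref{split}) in the following limits:
\begin{itemize}
\item The first term is attained for $\Delta=0$, $M_2=\mu=\sqrt f$ and $M_1,R\to\infty$.
\item The second is attained for $\Delta=0$, $M_1=\mu=\sqrt{R/x_2}$ and $M_2,L\to\infty$.
\item The third is attained for $L=R=M_1^2/x_1$ and $M_2,\mu\to\infty$, with $m_\mu\tan\beta\,\sqrt L\ll|\Delta|\ll L$.
\end{itemize}

\section{The Lightest Chargino or Slepton}

In SUGRA models flavor constraints are normally met by generation independent slepton soft terms. We need only the following condition on the entries of the stau matrix at the weak scale:
\begin{equation}
L_\tau\le L,\qquad R_\tau\le R,\qquad|\Delta|\le r|\Delta_\tau|,\qquad r=m_\mu/m_\tau .
\label{univ}
\end{equation}
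It holds with equality for the universal soft terms assumed in Refs.~\cite{mw,bkl}. For universality at the unification scale it must be checked after running. The analytic formulas below hold for any $r^2\le1/2$, so a different value of $r$ is easily inserted.

Suppose no chargino or slepton is lighter than $M$. Put $\ell=L/M^2$ and $\rho=R/M^2$, both at least 1. The stau matrix minus $M^2$ is non-negative, so $|\Delta|^2\le r^2M^4(\ell-1)(\rho-1)$. Hence $\epsilon\le r$ and
\begin{equation}
\frac{|\Delta|}{(s_1s_2)^{3/4}}\le\frac{r\,u(\ell)\,u(\rho)}{(1-r^2)^{3/4}M},\qquad u(x)=\frac{\sqrt{x-1}}{x^{3/4}} .
\label{u}
\end{equation}
The maximum of $u^2$ is $2/(3\sqrt3)$, at $x=3$. Taking $f=M^2$ in Eq.~(\ref{main}) we obtain
\begin{equation}
\cD\le\frac{m_\mu^2\tan\beta}{16\pi^2M^2}\Big(\frac{5g_2^2}{12}+\frac{\kappa_2g_1^2}{1-r^2}\Big)
+\frac{m_\mu r}{16\pi^2M}\,\frac{2\kappa_1g_1^2}{3\sqrt3\,(1-r^2)^{3/4}}+\frac{m_\mu E}{16\pi^2},
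\label{cor}
\end{equation}
which is Eq.~(\ref{intro}). At fixed $\tan\beta$ the last term is $O(M^{-2})$.

\medskip
The $1/M$ term is actually reached. Take
\begin{equation}
L=R=3M^2,\quad M_1^2=3x_1M^2,\quad A_\mu=A_\tau=0,\quad M_2=\mu=\frac{2M^2}{m_\tau\tan\beta},
\label{ex1}
\end{equation}
with $M_1>0$. The lighter stau then has mass $M$. By Eq.~(\ref{id1}), $P_{11}$ differs from $M_1/(t+|M_1|^2)$ by at most $s_W^2M_Z^2t^{-1/2}(t+|M_1|^2)^{-1}$, whose effect is estimated as in (iii). Since $(t+s_1)(t+s_2)\le(t+3M^2)^2$, the integral in Eq.~(\ref{LR}) gives
\[
I_B\ge\frac{2\kappa_1r}{3\sqrt3\,M}\,\big[1-O(M_Z^2/M^2)\big].
\]
Together with Eq.~(\ref{cor}) this determines the supremum over all spectra that obey Eq.~(\ref{univ}) and have no chargino or slepton below $M$. For large $M$,
\begin{equation}
\sup|a_\mu^{SUSY}|\simeq\frac{\kappa_1g_1^2}{24\sqrt3\,\pi^2}\,\frac{m_\mu^2}{m_\tau M}=4.0\times10^{-10}\,\frac{\rm TeV}{M},
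\label{asym}
\end{equation}
up to a factor between $1$ and $(1-r^2)^{-3/4}=1.003$.

For $\tan\beta=3$ and a contribution of $6\times10^{-10}$, the search of Ref.~\cite{bkl} limits the lightest sparticle to 331 GeV. Eq.~(\ref{ex1}) with $M=550$ GeV has $\mu=113$ TeV and meets the assumptions of that work other than the range of the search. It has no sparticle below 490 GeV, and it gives $7.2\times10^{-10}$, or $6.7\times10^{-10}$ after the two loop reduction used there.

\medskip
At large $\tan\beta$ one can do better than Eq.~(\ref{cor}), for two reasons. The wino term is largest at $\ell=1$, where the mixing term vanishes. Also the charginos cannot be degenerate, since
\[
(m_2-m_1)^2={\rm tr}\,\cM_\pm^\dagger\cM_\pm-2|\det\cM_\pm|\ge g_2^2(v_u-v_d)^2 .
\]
Let $M=1$ TeV and $\tan\beta\le50$. For $\tan\beta\ge45$ the splitting exceeds 110 GeV and we take $f=1.11M^2$. For $\tan\beta\le45$ we take $f=M^2$, which gives a smaller wino term since $45<50/1.11$.

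We have $s\ge(\ell-0.0065)M^2$, $\sigma\ge M^2$ and $\bm^2\ge0.987M^2$. We insert Eq.~(\ref{u}) both in the third term of Eq.~(\ref{main}) and in $\cR$. In units of $50m_\mu/M^2$ the right side of Eq.~(\ref{main}) is then at most
\[
F(\ell,\rho)=0.383\,w\Big(\frac{\ell-0.0065}{1.11}\Big)+0.0236\max\Big(\frac1{2\ell},\frac1\rho\Big)+0.308\,u(\ell)u(\rho)+0.016 .
\]
The function $u$ is concave on $[1,5]$. Its tangent at $x=1.6$ and its maximum value give
\[
u(x)\le\min\{0.426+0.198(x-1),\ 0.624\}.
\]
After this substitution $F$ is convex in each variable on $[1,2]$ and non-increasing beyond 2. Its maximum is therefore at one of four corners. With $w(0.895)<0.4313$ and $w(1.795)<0.3348$, the values at $(\ell,\rho)=(1,1),(1,2),(2,1),(2,2)$ are at most $0.261,\ 0.275,\ 0.250,\ 0.276$. Multiplying by $50m_\mu^2/16\pi^2M^2=3.535\times10^{-9}$ we conclude that
\begin{equation}
\cD<9.8\times10^{-10}\qquad\text{for }M\ge1\text{ TeV},\quad\tan\beta\le50 .
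\label{TeV}
\end{equation}
Thus {\it under Eq.~(\ref{univ}), a one loop contribution $|a_\mu^{SUSY}|\ge10^{-9}$ with $\tan\beta\le50$ requires a chargino or a slepton lighter than 1 TeV.}

This limit is close to the best possible. Take $\tan\beta=50$, $M=880$ GeV, $L=R=2M^2$, $\Delta=rM^2$, $M_1=-647$ GeV, and $M_2=\mu>0$ with $m_1=M$. In the same units the three terms of Eq.~(\ref{split}) are $0.1266$, $0.0056$ and $0.0906$. So $a_\mu^{SUSY}=(1.02\pm0.08)\times10^{-9}$, where the error covers $\cR$, $\cB$ and the mixing in $P_{11}$.

This spectrum and Eq.~(\ref{ex1}) have very large stau mixing, and they violate the vacuum lifetime condition of Ref.~\cite{endo}. They show what can be deduced from the masses alone. Imposing that condition can only lower the limit, and it cannot lower it greatly: with $\Delta=0$ the wino term alone reaches $10^{-9}$ at $M\simeq0.75$ TeV.

\section{Hyperbolic Branch and the Smuon Mass}

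On the hyperbolic branch \cite{ccn}, which includes the focus point region \cite{fmm}, the scalars are heavy while $\mu$ stays small. The limit of Sec.~5 is then met by the higgsinos, and one needs a limit on the sleptons themselves.

Let $S=\min(s,R)$. Since $\cS\ge(1-\epsilon)\,{\rm diag}(L,R)$, we have $\sigma\ge(1-\epsilon)S$. Eqs.~(\ref{main}) and (\ref{w2}) give
\begin{equation}
\frac{16\pi^2}{m_\mu}\cD\le\frac{yv_u}S\Big(2g_2^2+\frac{\kappa_2g_1^2}{1-\epsilon^2}\Big)+\frac{\kappa_1g_1^2}{(1-\epsilon^2)^{3/4}}\,\frac{|\Delta|}{(LR)^{3/4}}+E .
\label{S}
\end{equation}
The gaugino masses now enter only through $E$, and the constant $2g_2^2$ is approached when the charginos are much lighter than the sneutrino. Any restriction on $\Delta$ turns Eq.~(\ref{S}) into a mass limit. We consider three.

(a) In the small $\mu$ region, $|\mu-A_\mu^*\cot\beta|\le\sqrt S$. Then $\epsilon\le m_\mu\tan\beta/\sqrt S$ and $|\Delta|(LR)^{-3/4}\le m_\mu\tan\beta/S$.

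(b) If Eq.~(\ref{univ}) holds and the staus are not tachyonic, then $\epsilon\le r$ and $|\Delta|(LR)^{-3/4}\le r/\sqrt S$.

(c) If $|\Delta|\le\Lambda(\sqrt L+\sqrt R)/2$, then $\epsilon\le\Lambda/\sqrt S$ and $|\Delta|(LR)^{-3/4}\le\Lambda/S$. No assumption on the staus is needed. The numerical fit to the vacuum lifetime in Eq.~(14) of Ref.~\cite{endo} implies this condition with $\Lambda=272$ GeV, and we adopt that value as an input.

Let $2\le\tan\beta\le50$ and $m_1\ge103.5$ GeV, so that $\bm>40$ GeV. In each case the resulting bound decreases with $S$. The table gives its value, rounded up, at one point.
\begin{center}
\begin{tabular}{cccc}
\hline
Case & $\sqrt S$ (TeV) & Leading terms of $10^9\cD$ & Contribution of $E$\\
\hline
(a) & 2.0 & 0.80 & 0.15\\
(b) & 2.6 & 0.86 & 0.11\\
(c) & 3.0 & 0.88 & 0.09\\
\hline
\end{tabular}
\end{center}
In each row the sum is below 1. Hence $|a_\mu^{SUSY}|\ge10^{-9}$ requires a smuon or the muon sneutrino to be lighter than 2.0, 2.6 or 3.0 TeV respectively.

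For a universal scalar mass $m_0$, one loop running gives $S\ge m_0^2-M_Z^2/2$ for any gaugino masses. Case (a) then gives $m_0\lesssim2$ TeV. This makes precise the remark of Ref.~\cite{nath} on the hyperbolic branch, and it extends that remark to nonuniversal gaugino masses and arbitrary phases.

\section{CP Phases}

The phases were unrestricted throughout, and what was bounded is the modulus of $\cA$. The one loop electric dipole moment of the muon is given by the imaginary part of the same amplitude, $|d_\mu|=e|{\rm Im}\,\cA|/32\pi^2$ (see Ref.~\cite{cp} for the amplitude with phases). Therefore
\begin{equation}
(a_\mu^{SUSY})^2+(2m_\mu d_\mu/e)^2\le\cD^2 ,
\end{equation}
and every bound above applies to the two moments jointly. In particular, under the conditions of Eq.~(\ref{TeV}) one has $|d_\mu|<9.2\times10^{-23}\,e$\,cm. This holds whatever mechanism suppresses the electric dipole moment of the electron.

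\section{Conclusion}

We have proved an inequality, Eq.~(\ref{main}), for the complete one loop chargino and neutralino contribution to the muon dipole moments. It covers the unbounded space of gaugino, higgsino and slepton parameters with all their phases. Its leading terms are optimal and its remainder is explicit.

For universal sleptons and $\tan\beta\le50$, a contribution of $10^{-9}$ requires a chargino or a slepton below 1 TeV, and an explicit spectrum gives about this contribution at 0.88 TeV. At large masses the greatest possible contribution is given by Eq.~(\ref{asym}) and falls as $1/M$. On the small $\mu$ part of the hyperbolic branch the same contribution requires $m_0\lesssim2$ TeV. The formulas can be applied directly to any future value of $a_\mu^{exp}-a_\mu^{SM}$.

These results concern the one loop amplitude with tree level mass matrices and no slepton flavor mixing. Two loop effects are not bounded here. They include the QED logarithm, which lowers the amplitude by 7--9\% \cite{mw}, and the corrections to the Yukawa couplings, which can be large when $\Delta$ is large. Further, the limits do not constrain the squarks or the gluino, and a compressed spectrum below 1 TeV can be difficult to observe. Thus we establish the existence of the upper limits discussed in Ref.~\cite{nath}, but not that discovery at the LHC would follow from them.

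\begin{thebibliography}{99}
\bibitem{msugra} A.H. Chamseddine, R. Arnowitt, P. Nath, Phys. Rev. Lett. {\bf 49}, 970 (1982); R. Barbieri, S. Ferrara, C.A. Savoy, Phys. Lett. B {\bf 119}, 343 (1982); L. Hall, J. Lykken, S. Weinberg, Phys. Rev. D {\bf 27}, 2359 (1983).
\bibitem{yuan} D.A. Kosower, L.M. Krauss, N. Sakai, Phys. Lett. B {\bf 133}, 305 (1983); T.C. Yuan, R. Arnowitt, A.H. Chamseddine, P. Nath, Z. Phys. C {\bf 26}, 407 (1984).
\bibitem{tanb} J.L. Lopez, D.V. Nanopoulos, X. Wang, Phys. Rev. D {\bf 49}, 366 (1994); U. Chattopadhyay, P. Nath, Phys. Rev. D {\bf 53}, 1648 (1996); T. Moroi, Phys. Rev. D {\bf 53}, 6565 (1996).
\bibitem{nath} P. Nath, {\it Twenty Years of SUGRA} (2003).
\bibitem{fnal} Muon $g-2$ Collaboration, Phys. Rev. Lett. {\bf 135}, 101802 (2025).
\bibitem{wp} R. Aliberti et al., arXiv:2505.21476.
\bibitem{early} L. Everett, G.L. Kane, S. Rigolin, L.-T. Wang, hep-ph/0102145; J.L. Feng, K.T. Matchev, hep-ph/0102146; U. Chattopadhyay, P. Nath, Phys. Rev. Lett. {\bf 86}, 5854 (2001).
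\bibitem{mw} S.P. Martin, J.D. Wells, hep-ph/0103067.
\bibitem{bkl} M. Byrne, C. Kolda, J.E. Lennon, hep-ph/0208067.
\bibitem{badziak} M. Badziak, Z. Lalak, M. Lewicki, M. Olechowski, S. Pokorski, arXiv:1411.1450.
\bibitem{athron} P. Athron, K. M\"ohling, D. St\"ockinger, H. St\"ockinger-Kim, arXiv:2507.09289.
\bibitem{endo} M. Endo, K. Hamaguchi, T. Kitahara, T. Yoshinaga, arXiv:1309.3065.
\bibitem{cms} S. Chigusa, T. Moroi, Y. Shoji, arXiv:2203.08062; arXiv:2306.16596.
\bibitem{bach} M. Bach, J.-h. Park, D. St\"ockinger, H. St\"ockinger-Kim, arXiv:1504.05500.
\bibitem{fet} A. Dedes, M. Paraskevas, J. Rosiek, K. Suxho, K. Tamvakis, arXiv:1504.00960.
\bibitem{resum} S. Marchetti, S. Mertens, U. Nierste, D. St\"ockinger, Phys. Rev. D {\bf 79}, 013010 (2009).
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{ccn} K.L. Chan, U. Chattopadhyay, P. Nath, Phys. Rev. D {\bf 58}, 096004 (1998).
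\bibitem{fmm} J.L. Feng, K.T. Matchev, T. Moroi, Phys. Rev. Lett. {\bf 84}, 2322 (2000).
\bibitem{cp} T. Ibrahim, P. Nath, hep-ph/9907555.
\end{thebibliography}

\end{document}
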